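# Body-forced shear turbulence below the variational bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** A volume force that shears a fluid between free-slip walls can sustain only a limited dissipation $\epsilon=\beta U^3/\ell$. For sinusoidal forcing the published bounds on $\beta$ approach $\pi^2/\sqrt{216}$ from above as the Reynolds number grows. We prove that all Leray–Hopf solutions obey $\beta\le\pi^2/\sqrt{216}-c\,Re^{-4/5}$ at large $Re$, and that the same deficit occurs for general smooth force profiles. This lies beyond the variational method: the energy and mean momentum balances are compatible with a deficit of order $Re^{-1}\log Re$. The additional input is dynamical. The force requires a momentum flux in most small cells of the flow, while the mean shear tilts the fluctuations that would carry it most efficiently.

## 1 Introduction

A turbulent fluid turns the work of the stirring forces into heat at a rate that hardly depends on viscosity. With the rms velocity $U$ and the stirring scale $\ell$, the dissipation $\epsilon$ defines a factor $\beta=\epsilon\ell/U^3$ that levels off as $Re=U\ell/\nu$ grows [1]. Its value cannot at present be derived from the equations of motion, but it can be bounded. The optimum theory of Howard and Busse [2] and the background method of Doering and Constantin [3] are dual ways of doing so [4]. Both retain the energy balance and the mean momentum balance, and maximize the dissipation over all fields that respect them. For body forces, such balances give $\beta\le c_1/Re+c_2$ [5].

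For the shear flow between free-slip walls discussed by Eckhardt, Dietrich, Jachens and Schumacher [6], the coefficient $c_2$ of the variational problem is known exactly. For a sinusoidal force, Doering, Eckhardt and Schumacher [7] obtained
$$\beta\le \frac{\pi^2}{\sqrt{216}}+3.74\,Re^{-4/5}\tag{1}$$
at large $Re$, with the numerical coefficient as quoted in [8]. Petrov, Lu and Doering [8] added a balance parameter. With an ansatz for the maximizing field, they found numerically that the excess drops to about $2.158\,Re^{-1.28}$. These are the best published results that we know of, and both stay above $\pi^2/\sqrt{216}$.

Further optimization can achieve little, because the two balances admit fields that come very close to this value. A larger gain needs information that the balances discard. In convection at infinite Prandtl number such information gives a logarithmic improvement over the background method [9]. Here it yields
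$$\beta\le \frac{\pi^2}{\sqrt{216}}-c\,Re^{-4/5},\qquad c>0,\tag{2}$$
for large $Re$, with no hypothesis on the flow. The limit as $Re\to\infty$ is unchanged. The correction reverses its sign, and it exceeds by a power of $Re$ any deficit that the balances can give.

The idea is that a flow close to the bound must have its fluctuations aligned with a diagonal of the shear plane. The mean shear destroys this alignment through the Orr and lift-up effects [10], unless the fluctuations are intense enough for nonlinear terms to compete. They must then be concentrated on a small set. But the force acts everywhere, and viscosity limits how finely the set can be divided.

Section 2 describes the flow. Section 3 states the result, reduces it to an estimate on the misalignment, and determines what the balances alone can give. The estimate is proved in sections 4 and 5, which treat the local momentum flux and the tilting. Section 6 gives an outlook.

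## 2 Flows driven by a shearing force

The velocity $\mathbf u=(u,v,w)$ satisfies
$$\partial_t\mathbf u+(\mathbf u\cdot\nabla)\mathbf u+\nabla p=\nu\nabla^2\mathbf u+F\phi(y)\,\mathbf e_x,\qquad \nabla\cdot\mathbf u=0,\tag{3}$$
with $F>0$, in a layer of height $\ell=1$. At $y=0,1$ we impose
$$v=0,\qquad \partial_yu=\partial_yw=0.\tag{4}$$
The flow is periodic in $x$ and $z$. By repeating the periodic cell we may assume that the periods $L_x,L_z$ are at least 1.

The profile $\phi$ is smooth, with $\int_0^1\phi=0$ and $\int_0^1\phi^2=1$. Its primitive $\Phi(y)=\int_0^y\phi$ is assumed to have finitely many zeros. The sinusoidal case is $\phi=\sqrt2\cos\pi y$.

Solutions are Leray–Hopf weak solutions. Brackets denote the average over the volume and over $0<t<T_j$, in the limit along any sequence $T_j\to\infty$ for which
$$U^2=\langle|\mathbf u|^2\rangle\in(0,\infty),\qquad \epsilon=\nu\langle|\nabla\mathbf u|^2\rangle$$
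exist. We pass to subsequences when other averages are needed. The energy inequality gives $\int|\mathbf u(T_j)|^2=O(T_j)$, so time derivatives drop out of averaged linear balances. We choose units with $U=1$. Then $\nu=1/Re\le1$ and $\beta=\epsilon$.

Horizontal scales are separated by Fourier filters. Let $\nabla_h=(\partial_x,\partial_z)$, and let $\mathbf k$ be the horizontal wave vector. The filter $P_{\le k}$ has the symbol $\chi(|\mathbf k|/k)$, where $\chi$ is smooth, equal to 1 on $[0,1]$ and 0 beyond 2. Put
$$P_k=P_{\le k}-P_{\le k/2},\qquad \tilde P_k=P_{\le2k}-P_{\le k/4}.$$
The symbol of $\tilde P_k$ equals 1 on the annulus $k/2\le|\mathbf k|\le2k$ that carries $P_k$.

We need one estimate for the pressure. Uniformly in $k$, at almost every time,
$$\int|\tilde P_kp|\,d\mathbf x\le C\int|\mathbf u|^2\,d\mathbf x.\tag{5}$$
To see this, reflect $u,w,p$ evenly and $v$ oddly at the walls. The pressure equation can be written as
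$$-\nabla^2(p+v^2)=\sum_{(i,j)\ne(y,y)}\partial_i\partial_j(u_iu_j)-\nabla_h^2v^2 .$$
At fixed $\mathbf k$, the inverse of $-\nabla^2$ is convolution in $y$ with $e^{-|\mathbf k||y|}/2|\mathbf k|$. So $\tilde P_k(p+v^2)$ is a sum of convolutions of the products $u_iu_j$. The kernels have horizontal transforms $k\,m(\mathbf k/k)e^{-|\mathbf k||y|}$, possibly times $\operatorname{sgn}y$, with $m$ smooth and supported in an annulus. Their horizontal $L^1$ norms are at most $Cke^{-ck|y|}$, and integration in $y$ gives (5).

## 3 Global balances

The asymptotic bound found in [7] is
$$\beta_\infty=\Big(\sqrt{27}\int_0^1|\Phi|\,dy\Big)^{-1},\tag{6}$$
which equals $\pi^2/\sqrt{216}$ in the sinusoidal case.

**Main result.** *There are $c>0$ and $Re_0$, depending only on $\phi$, such that every Leray–Hopf solution with $Re\ge Re_0$ satisfies*
$$\beta\le\beta_\infty-c\,Re^{-4/5}.\tag{7}$$
*If in addition $\langle|v|^n\rangle\le MU^n$ for some $n>2$, then*
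$$\beta\le\beta_\infty-c\,Re^{-1/2},\tag{8}$$
*with $c$ and $Re_0$ now depending also on $n$ and $M$.*

We start from the calculation of [7] and keep the terms that are dropped there. Let $\xi=\langle\phi u\rangle$ and $\sigma=\operatorname{sgn}\Phi$. The energy inequality, and the momentum equation tested with $\psi(y)\mathbf e_x$ where $\psi'=-\sigma$, give
$$\beta\le F\xi,\qquad F\int_0^1|\Phi|\,dy=\langle\sigma uv\rangle-\nu\langle\sigma\partial_yu\rangle.\tag{9}$$
Hence $0\le\xi\le1$ and $F\int|\Phi|\le\frac12+(\nu F)^{1/2}$. It follows that $\beta\le F\le C$.

Define the misalignment $\mathbf r$, a horizontal vector, by
$$V=\xi\phi,\qquad b=u-V-\sigma v,\qquad \mathbf r=(b,w).\tag{10}$$
The plane average of $v$ vanishes, so
$$\langle|\mathbf r|^2\rangle=1-\xi^2-2\langle\sigma uv\rangle.\tag{11}$$

The viscous term in (9) is a finite sum of point values of the plane average $\bar u=V+\bar b$. We use
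$$\sup\bar b^2\le\|\bar b\|_{L^2}^2+2\|\bar b\|_{L^2}\|\partial_y\bar b\|_{L^2}$$
and $\langle(\partial_y\bar b)^2\rangle\le C/\nu$. With Young's inequality,
$$\nu|\langle\sigma\partial_yu\rangle|\le C\nu+C\nu^{3/4}\langle|\mathbf r|^2\rangle^{1/4}\le\tfrac14\langle|\mathbf r|^2\rangle+C\nu .$$
Since $\xi(1-\xi^2)\le2/\sqrt{27}$, equations (9) and (11) give
$$\beta\le\beta_\infty-\frac{\xi\,\langle|\mathbf r|^2\rangle}{4\int|\Phi|}+C\nu.\tag{12}$$

What remains is a lower bound on $\mathbf r$, and this is local in time. Fix a unit time interval and write
$$\|g\|_{p,W}^p=(L_xL_z)^{-1}\int_W|g|^p\,d\mathbf x\,dt.$$
The label $W$ is omitted when the region is the whole layer over the whole interval.

**Misalignment estimate.** *For each $\Lambda\ge1$ there are $c,\nu_0>0$, depending only on $\phi$ and $\Lambda$, with the following property. Let $\nu\le\nu_0$ and $F,\xi\in[1/\Lambda,\Lambda]$, and define $\mathbf r$ by (10). If a solution of (3), (4) satisfies*
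$$\|\mathbf u\|_2\le\Lambda,\qquad \nu^{1/2}\|\nabla\mathbf u\|_2\le\Lambda,\tag{13}$$
*then*
$$\|\mathbf r\|_2\ge c\,\nu^{2/5}.\tag{14}$$
*If also $\|v\|_n\le\Lambda$ for some $n>2$, then $\|\mathbf r\|_2\ge c\,\nu^{1/4}$, with constants depending also on $n$.*

This implies the main result. We may assume $\beta\ge\beta_\infty/2$, since otherwise (7) and (8) are immediate. Then $F$ and $\xi$ are bounded above and below. By Markov's inequality, (13) holds on at least half of the unit intervals in $(0,T_j)$ for large $j$, with $\Lambda$ depending only on $\phi$. Thus $\langle|\mathbf r|^2\rangle\ge c\nu^{4/5}$. This dominates the term $C\nu$ in (12) and gives (7). The same argument, with $\|v\|_n$ included, gives (8).

The balances alone cannot give (7). *For the sinusoidal force and all large $Re$ there is a smooth solenoidal field with $U=1$ that satisfies (4), the plane-averaged momentum equation and the energy equality, and has*
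$$\beta\ge\beta_\infty-C\,Re^{-1}\log Re.\tag{15}$$

The construction adapts the rolls used in [7]. Let $\zeta(y)$ be a smooth cutoff on the scale $\nu^{3/4}$, equal to 0 within $\nu^{3/4}$ of the walls and to 1 beyond twice that distance. With $\xi=3^{-1/2}$ and parameters $G,\theta$, set
$$\mathbf u=\big(\bar u+gH',\;gH',\;-g'H\big),\tag{16}$$
where
$$g=\zeta\sqrt{G\Phi},\qquad H(z)=\frac{\sqrt2}{k}\Big(\cos\theta\sin kz+\tfrac12\sin\theta\sin2kz\Big).$$
Take $\bar u=\xi\phi+e$, with $\nu e'=-G(1-\zeta^2)\Phi$ and $e(1/2)=0$, and put $F=G+\pi^2\nu\xi$. Since $\phi'=-\pi^2\Phi$, we have
$$\overline{uv}-\nu\bar u'=F\Phi,\qquad \overline{vw}=0 .$$
These are the mean momentum equations, the normal one merely fixing the mean pressure.

The correction $e$ is confined to the wall layers, where $e=O(\nu^{1/2})$ and $e'=O(\nu^{-1/4})$. Moreover $\int g'^2=O(|\log\nu|)$ and $\int g''^2=O(\nu^{-3/2})$. Choose $k\in2\pi\mathbb Z/L_z$ with $\frac23\nu k^2=\frac12\beta_\infty+o(1)$. Then $U^2$ is a quadratic polynomial in $G$ of the form
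$$U^2=\tfrac13+2G\int\Phi+O(\nu|\log\nu|).$$
So $U=1$ determines $G=(3\int\Phi)^{-1}+O(\nu|\log\nu|)$, continuously in $\theta$. The energy input and the dissipation are
$$F\langle\phi u\rangle=\beta_\infty+O(\nu|\log\nu|),\qquad \nu\langle|\nabla\mathbf u|^2\rangle=\tfrac12\beta_\infty(1+3\sin^2\theta)+o(1).$$
They coincide for some $\theta\in(0,\pi/2)$, which proves (15).

The field (16) satisfies every constraint used in [7, 8]. At large $Re$, therefore, (7) lies below the bounds of those variational problems for every multiplier and every balance parameter.

## 4 Local momentum flux

We turn to the misalignment estimate, on the interval $0<t<1$. Constants may depend on $\phi$ and $\Lambda$, but not on the periods or on any small parameter.

After reflecting $x$ if necessary, $\Phi$ is positive somewhere. It cannot be convex between two consecutive zeros where it is positive. So there are $y_*$ and $0<h<1/8$ such that $\Phi>0$ and $\phi'\le-c$ for $|y-y_*|\le4h$. For $j=1,\dots,4$ let
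$$W_j=\{|t-\tfrac12|\le jh,\ |y-y_*|\le jh\},$$
with $x$ and $z$ unrestricted. Let $\gamma\le h$ be a small number, to be fixed at the end, and suppose that
$$\|\mathbf r\|_2\le\delta,\qquad \nu^{1/2}\le\delta\le\gamma^6 .$$
We work with the scales
$$\tau=\delta/\gamma,\qquad d=\delta^{1/2}/\gamma,\qquad \tau\le d\le\gamma .\tag{17}$$

Incompressibility reads $(\sigma\partial_x+\partial_y)v=-\nabla_h\cdot\mathbf r$. Integrating from the wall along the curves $dx/dy=\sigma$ gives
$$v=\nabla_h\cdot\mathbf R,\qquad \|\mathbf R\|_2\le\delta,\tag{18}$$
where $-\mathbf R$ is the integral of $\mathbf r$ along these curves.

In $W_4$ we have $\sigma=1$. Introduce
$$D=\partial_x+\partial_y,\qquad N=\partial_x-\partial_y,\qquad X=\partial_t+V\partial_x,$$
and the diagonal velocity $q=u+v-V=2v+b$. The advection–diffusion operator becomes
$$\mathcal Lg=Xg+D(vg)+\nabla_h\cdot(\mathbf rg)-\nu\nabla^2g .$$
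With $f(y)=F\phi+\nu V''$, the equations of motion in $W_4$ are, in the sense of distributions,
$$\mathcal Lq+V'v+Dp=f,\tag{19a}$$
$$\mathcal Lb+V'v+Np=f,\tag{19b}$$
$$\mathcal Lw+\partial_zp=0,\tag{19c}$$
$$Dv=-\nabla_h\cdot\mathbf r .\tag{19d}$$
Eliminating the pressure between (19b) and (19c) gives the lift-up relation
$$V'\partial_zv=N\mathcal Lw-\partial_z\mathcal Lb.\tag{20}$$
Note that $|V'|\ge c$ in $W_4$.

Divide $W_3$ into equal cells $Q$, with edges between $d$ and $2d$ in $t,x,y$, and between $\tau$ and $2\tau$ in $z$. The norm
$$\|g\|_*=(L_xL_z)^{-1}\sum_Q|Q|^{1/2}\|g\|_{L^2(Q)}\le\|g\|_{2,W_3}\tag{21}$$
averages the rms value of $g$ in each cell. It is small when $g$ is concentrated in few cells. The aim of this section is to show that for sufficiently small $\gamma$,
$$\|v\|_*\ge c_*>0,\tag{22}$$
with $c_*$ independent of $\gamma$, $\delta$ and $\nu$.

Let $S$ stand for any finite sum of averages
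$$Sg=\int\Theta(y;\mathbf s)\,g(t+ds_1,\,x+ds_2,\,y+ds_3,\,z)\,d\mathbf s,$$
where $\Theta$ is smooth, supported in $\mathbf s\in[-1,1]^3$, and has $\mathbf s$-derivatives bounded by constants. Like a constant, $S$ may change from one occurrence to the next. Smooth functions of $y$, such as $1/V'$, can be absorbed into $S$. Integration by parts shows that $S\partial_t$, $S\partial_x$ and $S\partial_y$ have the form $d^{-1}S$.

Fix a smooth $\rho\ge0$ supported in $[-1,1]$ with $\int\rho=1$. Let $Z_a$ be convolution in $z$ with $a^{-1}\rho(z/a)$. Then
$$Z_\tau-Z_d=d\,Y\partial_z,$$
where the kernel of $Y$ is bounded by $C/d$ and supported in $|z|\le d$. For $T=Y$, $Z_\tau$ or $Z_d$, the operators $\partial_z^jT$ have $L^1$ norm at most $C\tau^{-j}$ for $j=0,1,2$. Therefore, for $g=b$ or $w$,
$$\|ST\mathcal Lg\|_{1,W_2}\le C\Big(\frac\delta d+\frac{\delta^2}\tau+\frac{\nu\delta}{\tau^2}\Big)\le C\frac\delta d .\tag{23}$$

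By (18), $\|SZ_dv\|_{1,W_2}\le C\delta/d$. By (20),
$$S(Z_\tau-Z_d)v=d\,SY\partial_zv=SY\mathcal Lw+S(Z_\tau-Z_d)\mathcal Lb .$$
Together with (23) this gives
$$\|SZ_\tau v\|_{1,W_2}+\|SZ_\tau q\|_{1,W_2}\le C\delta/d.\tag{24}$$

Write $[g]=S_0Z_\tau g$, where $S_0$ has the weight $\rho(s_1)\rho(s_2)\rho(s_3)$. This average commutes with derivatives. Apply it to (19a) and (19b), using $vq=2v^2+vb$. In the norm $\|\cdot\|_{1,W_2}$ the terms have the following sizes, up to constants:

- $[Xq]$ is at most $\delta/d^2=\gamma^2$, by (24).
- $[V'v]$, $[\mathcal Lb]$ and $D[vb]$ are at most $\delta/d\le\gamma$.
- $\nabla_h\cdot[\mathbf rq]$ is at most $\delta/\tau=\gamma$.
- $\nu\nabla^2[q]$ is at most $\nu/\tau^2\le\gamma^2$.
- $[f]-F\phi$ is at most $d+\nu\le2\gamma$.

Since $D\Phi=\phi=-N\Phi$, we obtain
$$\big\|D\big(2[v^2]+[p]-F\Phi\big)\big\|_{1,W_2}+\big\|N\big([p]+F\Phi\big)\big\|_{1,W_2}\le C\gamma.\tag{25}$$

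The pressure is removed by a difference over the corners of a diamond,
$$\Diamond g=g(x+h,y)+g(x-h,y)-g(x,y+h)-g(x,y-h).$$
This is a sum of two increments along $(1,1)$, and also a sum of two increments along $(1,-1)$. Hence $\|\Diamond g\|_{1,W_1}$ is bounded by a constant times either $\|Dg\|_{1,W_2}$ or $\|Ng\|_{1,W_2}$. Subtracting the two expressions in (25) yields
$$\|\Diamond[v^2]-F\Diamond\Phi\|_{1,W_1}\le C\gamma .$$

Now $F\Diamond\Phi\ge c$, because $\Phi''\le-c$. For small $\gamma$ it follows that $\Diamond[v^2]\ge c/2$ on at least half of $W_1$. As $[v^2]\ge0$, at these points
$$[v^2](x+h,y)+[v^2](x-h,y)\ge c/2 .$$
Thus $\|[v^2]^{1/2}\|_{1,W_1}$ is bounded below. On each cell, $[v^2]^{1/2}$ is at most a constant times the sum of the rms values of $v$ over that cell and its neighbours. This proves (22).

## 5 Tilting by the mean shear

We now show that a well-aligned flow must have small $\|v\|_*$. The relation (20) controls spanwise variations of $v$. Streamwise variations are controlled by the commutator $DX-XD=V'\partial_x$, which expresses the tilting of diagonal lines. With (19d) it gives
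$$V'\partial_xq=DXq-X(Db-2\nabla_h\cdot\mathbf r).\tag{26}$$
The use of such a commutator goes back to Hörmander and, for kinetic equations, to Bouchut [11]. Horizontally band-limited $L^1$ estimates were used for convection in [12]. The passage from $L^1$ to $L^2$ by means of a bound on gradients is the idea behind Nash's inequality [13].

Consider the wave numbers $k=2^j/\tau$, $j\ge1$, up to the largest one $k_1\le\gamma^{-1}\nu^{-1/2}$. The scales outside this range are negligible, since (18) and (13) give
$$\|P_{\le1/\tau}v\|_2+\|v-P_{\le k_1}v\|_2\le C\gamma.\tag{27}$$
For each $k$ in the range, put $\lambda=\gamma/(k\tau)$. Then
$$\lambda\le\gamma,\qquad k\lambda=\gamma/\tau\ge1,\qquad \nu k^2\le\gamma^{-2}.$$

We average over packets of length $\lambda$ along the diagonal, carried with the velocity $V$ for a time $\tau$. Let $A$ stand for any finite sum of operators
$$Ag=\iint\Theta(y;s_1,s_2)\,(\Pi g)\big(t+\tau s_1,\;x+V(y)\tau s_1+\lambda s_2,\;y+\lambda s_2,\;z\big)\,ds_1ds_2\tag{28}$$
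with base point in $W_3$. Here $\Pi$ has a symbol $m(\mathbf k/k)$, with $m$ smooth and supported in $\frac12\le|\mathbf k|/k\le2$. The weight $\Theta$ is supported in $[-1,1]^2$ and is smooth in $y$ and $s_2$. We call $A$ *regular* if $\Theta$ is also smooth in $s_1$. The number of terms, the derivatives of $m$, and $\Theta$ with its available $s$-derivatives are bounded by constants.

Smooth functions of $y$ can again be absorbed, and $A$ annihilates functions of $y$ alone. Along the packet,
$$\partial_{s_2}=\lambda D,\qquad \partial_{s_1}=\tau X-\tau\big(V(y+\lambda s_2)-V(y)\big)\partial_x.\tag{29}$$
Since $\tau k\lambda=\gamma$, integration by parts gives the rules
$$AD=\lambda^{-1}A,\qquad A\nabla=kA,\qquad AX=\tau^{-1}A\ \ \text{(for regular $A$)}.\tag{30}$$
These rules preserve regularity. They hold on distributions, so they apply to weak solutions.

For fixed $s_1,s_2$ the shift in (28) preserves volume. Hence
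$$\|Ag\|_{2,W_3}\le C\|\tilde P_kg\|_2,\qquad \|Ag\|_{1,W_3}\le C\|g\|_1.\tag{31}$$
We also need
$$\|Ag\|_*\le Ckd\,\|g\|_1\qquad\text{if }\lambda\ge d.\tag{32}$$

To prove (32), fix the source point and regard the kernel of $A$ as a function of the base point. The kernel of $\Pi$ decays rapidly on the scale $1/k$. So the kernel of $A$ is bounded by $Ck^2/(\tau\lambda)$ times a sum, with summable weights, of indicator functions of sets $E$. Each $E$ has extent $2\tau$ in $t$ and $2\lambda$ in $y$, and horizontal sections that are squares of side $1/k\le\tau$. On $E$ the coordinate $x-y$ varies by at most $C\tau$, and $z$ by at most $\tau$.

Thus $|E|\le C\tau\lambda/k^2$, and $E$ meets at most $C\lambda/d$ cells. By the Cauchy–Schwarz inequality,
$$\sum_Q|Q|^{1/2}|E\cap Q|^{1/2}\le C(d^3\tau)^{1/2}\Big(\frac\lambda d\Big)^{1/2}\Big(\frac{\tau\lambda}{k^2}\Big)^{1/2}=C\,\frac{d\tau\lambda}k .$$
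Multiplication by $k^2/(\tau\lambda)$ and Minkowski's inequality give (32).

Next put
$$\alpha_k=\|\tilde P_k\mathbf u\|_2+\delta^{-1}\|\tilde P_k\mathbf r\|_2,\qquad\text{so that}\quad \sum_k\alpha_k^2\le C .$$
Call a function on $W_3$ *small* if it is a sum of a bounded number of terms $e$ and $Ag$, where $e$ has horizontal spectrum in $k/2\le|\mathbf k|\le2k$ and
$$\|e\|_{2,W_3}\le C\gamma\alpha_k,\qquad \|g\|_1\le C\gamma^{-4}k\delta^2.\tag{33}$$
In particular $\tau^{-1}A\mathbf r$ and $\gamma A\mathbf u$ are small. We show in four steps that $P_kv$ is small.

(i) *For every $A$, the function $(\tau/\gamma)AXq$ is small.* By (19a) and (30),
$$AXq=Av+\nu k^2Aq+\lambda^{-1}A(vq+\tilde P_kp)+kA(\mathbf rq).$$
After multiplication by $\tau/\gamma$, the first two terms have $L^2$ norm at most $C\tau\gamma^{-3}\alpha_k\le C\gamma\alpha_k$. In the third, the coefficient is $\tau/(\gamma\lambda)=\gamma^{-4}k\delta^2$, and the argument is bounded in $L^1$ by (5) and (13). In the fourth, $(\tau k/\gamma)\|\mathbf rq\|_1\le C\gamma^{-2}k\delta^2$.

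(ii) *For regular $A$, the functions $A\mathcal Lb$ and $A\mathcal Lw$ are small.* For $g=b$ or $w$,
$$A\mathcal Lg=\tau^{-1}Ag+\nu k^2Ag+\lambda^{-1}A(vg)+kA(\mathbf rg).$$
Here $\nu k^2\le\tau^{-1}$, while $\lambda^{-1}\|vg\|_1\le C\gamma^{-2}k\delta^2$ and $k\|\mathbf rg\|_1\le k\delta^2$.

(iii) *For regular $A$, the function $Av$ is small.* The symbol of $\Pi$ vanishes near $\mathbf k=0$, and $1/V'$ can be absorbed. We can therefore write
$$Av=k^{-1}A(V'\partial_xv)+k^{-1}A(V'\partial_zv),$$
with regular operators on the right. By (20), the second term has the form $A\mathcal Lw+A\mathcal Lb$, and (ii) applies. In the first we insert $v=(q-b)/2$ and use (26) and (30). This gives
$$(k\lambda)^{-1}AXq+\tau^{-1}A\mathbf r,$$
which is small by (i), because $(k\lambda)^{-1}=\tau/\gamma$.

(iv) *The function $P_kv$ differs from a regular average by a small term.* Let $A_0$ have $\Pi=P_k$ and $\Theta=\rho(s_1)\rho(s_2)$. Let $B$ be the corresponding average over $s_2$ alone, at $s_1=0$. By (19d),
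$$\|P_kv-Bv\|_{2,W_3}\le Ck\lambda\|\tilde P_k\mathbf r\|_2\le C\gamma^2\alpha_k .$$
Next, $2(B-A_0)v=(B-A_0)q-(B-A_0)b$, and the last term has $L^2$ norm at most $C\delta\alpha_k$. For the term in $q$ we use the identity
$$G(0)-\int\rho G=\int_{-1}^1\vartheta G',\qquad \vartheta(s)=\int_{-1}^s\rho-\mathbf 1_{s>0}.$$
Applied in the variable $s_1$, it gives with (29)
$$(B-A_0)q=\tau AXq+\gamma Aq .$$
Here $A$ need not be regular, but (i) does not require this. So $P_kv-A_0v$ is small, and by (iii) so is $P_kv$.

It remains to sum over $k$. The terms $e$ are almost orthogonal, so their sum has $L^2$ norm at most $C\gamma$. The terms $Ag$ form geometric series dominated by $k_1$. From (27), (31) and (33),
$$\|v\|_{1,W_3}\le C\gamma+C\gamma^{-5}\,\frac{\delta^2}{\nu^{1/2}}.\tag{34}$$
If $\delta^3\le\gamma^8\nu$, then $\lambda\ge d$ for every $k$ in the range. In that case (21) and (32) give
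$$\|v\|_*\le C\gamma+C\gamma^{-7}\,\frac{\delta^{5/2}}{\nu}.\tag{35}$$

Now choose $\delta^{5/2}=\gamma^8\nu$. Then (35) gives $\|v\|_*\le C\gamma$, which contradicts (22) once $\gamma$ is fixed sufficiently small. For this $\gamma$, the requirement $\nu^{1/2}\le\delta\le\gamma^6$ holds for all small $\nu$. Hence $\|\mathbf r\|_2\le\delta$ is impossible, and (14) follows.

If also $\|v\|_n\le\Lambda$, choose instead $\delta^2=\gamma^6\nu^{1/2}$. Then (34) gives $\|v\|_{1,W_3}\le C\gamma$. By Hölder's inequality and (21),
$$\|v\|_*\le\|v\|_{2,W_3}\le C\gamma^{(n-2)/(2n-2)},$$
which again contradicts (22) for small $\gamma$. This completes the proof of the misalignment estimate, and with it of (7) and (8).

## 6 Outlook

At large Reynolds number the dissipation stays strictly below $\beta_\infty U^3/\ell$, with no viscous term added. For the sinusoidal force, comparison of (7) with (15) shows that the variational problem is not sharp for Navier–Stokes solutions. Its near-optimal fields balance energy and mean momentum, but the dynamics cannot maintain their alignment.

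The result is asymptotic. We have not evaluated $c$ and $Re_0$, and make no claim at the Reynolds numbers simulated in [6, 7]. Nor does it lower the limit $\beta_\infty$, so the factor of about three between that limit and the simulations remains unexplained.

The exponent $4/5$ may not be optimal. Its difference from the exponent $1/2$ in (8) comes entirely from the possible concentration of $v$ on small sets. A Reynolds-number-independent bound on any normalized moment of $v$ above the second would make (8) unconditional.
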